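\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\large\bf Sharp bounds on mass and scalar charge\\ for dilatonic black holes with several Abelian gauge fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Non-extremal, static, spherically symmetric black holes are studied in a $4d$ model with any number of 2-forms and of ordinary or phantom dilatons. Under a positivity condition on the couplings, the set of possible masses and scalar charges is found exactly. This contains the bounds which Abishev, Boshkayev and Ivashchuk deduced from a uniqueness conjecture. A stronger bound is then obtained: the mass is at least that of the one-charge black hole whose coupling is the charge-weighted mean of the couplings. For ordinary dilatons this always holds. For one phantom dilaton we find exactly when it holds; the admissible couplings are bounded by an arc of a hyperbola and two of its tangents. The conjecture itself is proved, in any signature, when the phantom parts of the coupling vectors have length at most $1/4$. This constant is optimal, and the conjecture also fails for some couplings of opposite sign.
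\end{abstract}

\section{Introduction}

This paper strengthens the mass bounds of Abishev, Boshkayev and Ivashchuk \cite{ABI}. Their black holes belong to the family of solutions governed by Toda-like equations \cite{IM1,IM2}. The model has one scalar field, ordinary ($\varepsilon=+1$) or phantom ($\varepsilon=-1$), and two 2-forms with couplings $\lambda_1,\lambda_2$, which carry an electric charge $Q_1$ and a magnetic charge $Q_2$. For $\frac12+\varepsilon\lambda_s^2>0$, the mass $M$ and the scalar charge $Q_\varphi$ were bounded in \cite{ABI} in terms of $Q^2=Q_1^2+Q_2^2$ and the extremality parameter $\mu$. The proof assumed a conjecture on uniqueness, which goes back to \cite{ABDI} and is also assumed in \cite{AIMT}. More recently, algebraic and differential identities for $M$ and $Q_\varphi$ with ordinary dilatons were obtained in \cite{LYL,WL}. For general couplings they were studied there perturbatively and numerically.

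For the model of \cite{ABI} our main result is the inequality
\begin{equation}\label{main}
GM\ \ge\ \mu+\frac{Q^2}{2\Big(\mu+\sqrt{\mu^2+(\frac12+\varepsilon\bar\lambda^2)Q^2}\Big)},
\qquad \bar\lambda=\frac{\lambda_1Q_1^2-\lambda_2Q_2^2}{Q^2},
\end{equation}
together with its exact domain of validity. The lower bounds in Proposition 1 of \cite{ABI} are the weaker inequalities in which $\bar\lambda$ is replaced by $|\lambda|_{\max}$ for $\varepsilon=+1$ and by $0$ for $\varepsilon=-1$. We prove (\ref{main}) for all black holes if $\varepsilon=+1$ or $\lambda_1\lambda_2<0$. If $\varepsilon=-1$ and $\lambda_1\lambda_2>0$, it holds for all black holes if and only if
\begin{equation}\label{region}
\begin{aligned}
\lambda_1\lambda_2&\le 1/16 &&\text{when } |\lambda|_{\max}\le 1/\sqrt8,\\
|\lambda|_{\max}+2|\lambda|_{\min}&\le 1/\sqrt2 &&\text{when } |\lambda|_{\max}\ge 1/\sqrt8 .
\end{aligned}
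\end{equation}

We work with any number of forms and scalars, and assume no conjecture. Sections 2--4 collect known formulas. The bounds are proved in Sect.~5, and the conjecture is examined in Sect.~6.

\section{Multi-charge black hole solutions}

We take the action
\begin{equation}
\frac1{16\pi G}\int d^4x\sqrt{|g|}\Big\{R[g]-h_{ij}\,\partial_\mu\varphi^i\partial^\mu\varphi^j
-\frac12\sum_{s=1}^N e^{2\lambda_{si}\varphi^i}F^{(s)}_{\mu\nu}F^{(s)\mu\nu}\Big\}.
\end{equation}
The constant symmetric matrix $(h_{ij})$ is non-degenerate and may have any signature. The corresponding scalar product is written with a central dot. Each form is electric ($\chi_s=1$) or magnetic ($\chi_s=-1$). We define vectors $a_s$ and a matrix $C$ by
\[
a_s^i=\sqrt2\,\chi_sh^{ij}\lambda_{sj},\qquad C_{sl}=1+a_s\cdot a_l .
\]
Let $\Pi$ be the convex hull of the $a_s$. Throughout the paper we assume that
\begin{equation}\label{pos}
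1+\xi\cdot\xi>0\qquad\text{for all }\xi\in\Pi .
\end{equation}
This is automatic for ordinary dilatons. In the model of \cite{ABI} one has $a_1=\sqrt2\varepsilon\lambda_1$ and $a_2=-\sqrt2\varepsilon\lambda_2$, and (\ref{pos}) is the assumption $\frac12+\varepsilon\lambda_s^2>0$ made there.

For $R>2\mu>0$ the solutions have the form \cite{IM1,IM2}
\begin{gather}
ds^2=-e^{-2U}\Big(1-\frac{2\mu}R\Big)dt^2+e^{2U}\Big(\frac{dR^2}{1-2\mu/R}+R^2d\Omega_2^2\Big),\\
U=\sum_sn_s,\qquad \varphi=\sqrt2\sum_sa_sn_s . \label{Uphi}
\end{gather}
The electric forms are $Q_sR^{-2}e^{-2(Cn)_s}dt\wedge dR$ and the magnetic ones are $Q_s\,{\rm vol}[S^2]$. The functions $n_s(R)$ satisfy the master equations
\begin{equation}\label{master}
R^2\frac d{dR}\Big(R(R-2\mu)\frac{dn_s}{dR}\Big)=-\frac12Q_s^2e^{-2(Cn)_s},
\end{equation}
vanish at infinity and have finite limits at $R=2\mu$. The moduli functions of \cite{ABI} are $H_s=\exp(C_{ss}n_s)$. By a \emph{black hole} we mean a solution of this boundary value problem. All $Q_s$ are nonzero unless we say otherwise.

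\medskip
\noindent{\bf Remark 1.} {\em The matrix $C$ need not be invertible. The second order field equations for $U$ and $\varphi$ are the linear combinations of (\ref{master}) prescribed by (\ref{Uphi}), and $2(Cn)_s=2U+\sqrt2\,a_s\cdot\varphi$. Given $U$ and $\varphi$, one therefore recovers $n_s$ by integrating (\ref{master}) twice. The remaining Einstein equation is the integral (\ref{int}) below. Phantom solutions with other behaviour at the horizon \cite{CFR} are not considered.}
\medskip

We pass to the harmonic variable $u=(2\mu)^{-1}\ln(1-2\mu/R)$, so that the horizon is at $u=-\infty$ and spatial infinity is at $u=0$. An overdot means $d/du$. Then
\[
\ddot n_s=-V_s,\qquad V_s=\tfrac12Q_s^2e^{2\mu u-2(Cn)_s}.
\]
Since $n_s$ is bounded, $m_s:=-\dot n_s=\int_{-\infty}^uV_s\,du'>0$. We obtain the autonomous system
\begin{equation}\label{aut}
\dot m_s=V_s,\qquad \dot V_s=2V_s(\mu+x+a_s\cdot y),
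\end{equation}
where, here and below,
\begin{equation}
x=\sum_sm_s,\quad y=\sum_sa_sm_s,\quad V=\sum_sV_s,\quad \xi=\frac yx,\quad \sigma=\sum_s\frac{V_s}Va_s .
\end{equation}
Both $\xi$ and $\sigma$ belong to the relative interior $\Pi^\circ$ of $\Pi$, which is the set of convex combinations of the $a_s$ with positive weights. From (\ref{aut}) we get
\begin{equation}\label{xys}
\dot x=V,\qquad \dot y=V\sigma,\qquad
\dot\sigma=2\sum_s\frac{V_s}V\,\big((a_s-\sigma)\cdot y\big)(a_s-\sigma).
\end{equation}
Summing the equations for $V_s$ and integrating from the horizon gives
\begin{equation}\label{int}
V=2\mu x+x^2+y\cdot y\ \ge\ 2\mu x ,
\end{equation}
where the inequality follows from (\ref{pos}).

\medskip
\noindent{\bf Remark 2.} {\em Black holes can be constructed from horizon data. For $\nu_s\ge0$, not all zero, put $V_s=\nu_se^{2\mu u+\theta_s}$ with $\theta_s(-\infty)=0$. Then (\ref{aut}) becomes
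\[
\theta_s(u)=2\sum_lC_{sl}\int_{-\infty}^u(u-u')\,\nu_le^{2\mu u'+\theta_l(u')}du' .
\]
Near $u=-\infty$ this is a contraction, so it has a unique bounded solution, continuous in $\nu$. We call its maximal continuation a trajectory. Along it $x$ increases from $0$ to $\infty$, because $\dot x\ge2\mu x$ and no blow-up is possible while $x$ is bounded. Any point of a trajectory can be moved to $u=0$ by a translation. It then defines a black hole with $Q_s^2=2V_s(0)$ and $n_s=\int_u^0m_s\,du'$.}

\section{Solutions with one moduli function}

Define the total charge and the mean coupling by
\begin{equation}
Q^2=\sum_sQ_s^2,\qquad \bar a=\frac1{Q^2}\sum_sQ_s^2a_s=\sigma(0).
\end{equation}
If $a_s\cdot\bar a=\bar a\cdot\bar a$ for all $s$, then (\ref{master}) is solved by
\begin{equation}\label{one}
n_s=\frac{Q_s^2}{Q^2}\,\frac{\ln(1+P/R)}{1+\bar a\cdot\bar a},\qquad
P(P+2\mu)=\tfrac12(1+\bar a\cdot\bar a)Q^2,\quad P>0 .
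\end{equation}
Its metric and scalar field are those of the one-charge black hole \cite{GM,CFR} with charge $Q$ and coupling $\bar a$. For $\bar a=0$ it is the Reissner--Nordstr\"om (RN) solution, with $\varphi=0$.

Conversely, suppose that $a_s\cdot y(u)$ is independent of $s$ for all $u$. By (\ref{aut}) the ratios $V_s/V$ are constant, so $\xi=\sigma=\bar a$. Integration of $\dot x=2\mu x+(1+\bar a\cdot\bar a)x^2$ then gives (\ref{one}). In particular, $y\equiv0$ only for the RN solution.

\section{Physical parameters}

Put $w_s=m_s(0)$. Then $n_s=w_s/R+O(R^{-2})$, and the parameters of \cite{ABI} are $P_s=C_{ss}w_s$. The mass and the scalar charge vector, defined by $\varphi=Q_\varphi/R+O(R^{-2})$, are
\begin{equation}\label{MQ}
GM=\mu+x(0),\qquad Q_\varphi=\sqrt2\,y(0).
\end{equation}
At $u=0$, eq.~(\ref{int}) is the known relation \cite{ABI,WL}
\begin{equation}\label{quad}
2(GM)^2+Q_\varphi\cdot Q_\varphi=Q^2+2\mu^2 .
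\end{equation}
The parameter $\mu$ equals $2GT_HS_{BH}$, where $T_H$ is the temperature and $S_{BH}$ the entropy.

For fixed $\mu$ and $Q^2$, and for $\zeta>-1$, let
\begin{equation}
W(\zeta)=\frac{Q^2}{2\mu+\sqrt{4\mu^2+2(1+\zeta)Q^2}}
\end{equation}
be the positive root of $(1+\zeta)W^2+2\mu W=Q^2/2$. With $\xi_0=\xi(0)$, eqs.~(\ref{int}) and (\ref{MQ}) give
\begin{equation}\label{par}
GM=\mu+W(\xi_0\cdot\xi_0),\qquad Q_\varphi=\sqrt2\,W(\xi_0\cdot\xi_0)\,\xi_0 .
\end{equation}
The function $W$ is strictly decreasing. The functions $rW(\pm r^2)$ are strictly increasing in $r\ge0$, as one sees on dividing the denominator by $r$.

\section{Bounds on mass and scalar charge}

\subsection{The exact range}

\noindent{\bf Proposition 1.} {\em A black hole exists for every $\mu>0$ and all charges $Q_s$. For fixed $\mu$ and $Q^2$, the pairs $(GM,Q_\varphi)$ which occur are exactly those given by (\ref{par}) with $\xi_0\in\Pi^\circ$.}
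\medskip

Suppose that $(h_{ij})$ is definite, of sign $\varepsilon$. Put $r_-={\rm dist}(0,\Pi)$ and $r_+=\max_s|a_s|$. Proposition 1 then gives the optimal bounds
\begin{equation}
GM-\mu\ \text{ lies between }\ W(\varepsilon r_-^2)\ \text{ and }\ W(\varepsilon r_+^2),
\qquad |Q_\varphi|\le\sqrt2\,r_+W(\varepsilon r_+^2).
\end{equation}
In the model of \cite{ABI}, $\Pi^\circ$ is the open interval with ends $a_1,a_2$. Hence all inequalities in Proposition 1 and Remark 4 of \cite{ABI} hold, with their strictness, without the conjecture.

The proof uses an integral form of (\ref{master}). With $z=2\mu/R$ and $q_s=Q_s^2/(8\mu^2)$, the boundary value problem is equivalent to
\begin{equation}\label{fix}
n_s=q_s\,\mathcal K e^{-2(Cn)_s},\qquad
(\mathcal Kf)(z)=\int_0^z\frac{dz'}{1-z'}\int_{z'}^1f(z'')\,dz'' ,
\end{equation}
and $w_s=2\mu q_s\int_0^1e^{-2(Cn)_s}dz$. The derivative of $\mathcal Kf$ is the mean value of $f$ on $[z,1]$. Thus $\mathcal K$ is compact on continuous functions, and continuous solutions of (\ref{fix}) are smooth up to the horizon $z=1$.

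\medskip
\noindent{\bf Lemma 1.} {\em (i) For $q_s\ge0$, every solution of (\ref{fix}) obeys
\[
0\le n_s\le\frac1{2\mu}\sum_lw_l\le\sum_lq_l .
\]
(ii) A solution exists for all $q_s\ge0$. (iii) Every $w\in\R_+^N$ is realized by a black hole, where $\R_+=(0,\infty)$.}
\medskip

\noindent{\bf Proof.} The inequality (\ref{int}) remains valid when some charges vanish. It gives $x(u)\le x(0)e^{2\mu u}$ and $x(0)\le Q^2/(4\mu)$. Since $0\le n_s\le\int_{-\infty}^0x\,du$, we get (i).

By Schaefer's theorem \cite[Theorem 11.3]{GT}, a continuous compact map $T$ of a Banach space into itself has a fixed point if the solutions of $n=\vartheta Tn$, $0\le\vartheta\le1$, form a bounded set. For (ii), take for $T$ the right-hand side of (\ref{fix}) and apply (i) with $\vartheta q$ in place of $q$. For (iii), take
\[
(Tn)_s=\frac{w_s}{2\mu}\,\frac{\mathcal Ke^{-2(Cn)_s}}{\int_0^1e^{-2(Cn)_s}dz}.
\]
A solution of $n=\vartheta Tn$ solves (\ref{fix}) for some $q_s\ge0$ and has parameters $\vartheta w_s$. So (i) again supplies the bound. $\square$

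\medskip
\noindent{\bf Proof of Proposition 1.} Existence is Lemma 1(ii), and we have seen that $\xi_0\in\Pi^\circ$. Conversely, let $\xi_0=\sum_st_sa_s$ with $t_s>0$ and $\sum_st_s=1$. By Lemma 1(iii) there is a black hole with $w_s=t_sW(\xi_0\cdot\xi_0)$. By (\ref{int}) its total squared charge is the prescribed $Q^2$, and (\ref{MQ}) gives (\ref{par}). $\square$

\subsection{The mean coupling bound for ordinary dilatons}

Proposition 1 cannot be improved if only $\mu$ and $Q^2$ are known. We now use the individual charges.

\medskip
\noindent{\bf Proposition 2.} {\em Let $(h_{ij})$ be positive definite. Then every black hole satisfies $|\xi_0|^2\le\xi_0\cdot\bar a$, and hence
\begin{equation}\label{ord}
GM\ge\mu+W(|\bar a|^2),\qquad |Q_\varphi|\le\sqrt2\,|\bar a|\,W(|\bar a|^2).
\end{equation}
Equality in either bound holds exactly for the solutions (\ref{one}).}
\medskip

\noindent{\bf Proof.} The function $E=y\cdot\sigma-|y|^2/x=x\,\xi\cdot(\sigma-\xi)$ tends to zero at the horizon. By (\ref{xys}),
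\begin{equation}\label{E}
\dot E=V|\sigma-\xi|^2+2\sum_s\frac{V_s}V\big((a_s-\sigma)\cdot y\big)^2\ge0 .
\end{equation}
Thus $E(0)\ge0$, which is the first claim. It implies $|\xi_0|\le|\bar a|$, and (\ref{ord}) follows from (\ref{par}).

Equality in either bound means $|\xi_0|=|\bar a|$. Then $E(0)\le0$ by the Cauchy--Schwarz inequality, so $E\equiv0$. By (\ref{E}), $a_s\cdot y$ is independent of $s$, and the solution is (\ref{one}). Conversely, (\ref{one}) has $\xi_0=\bar a$. $\square$

\medskip
\noindent{\bf Remark 3.} {\em For $\zeta\ge0$ we have $(1+\zeta)(\mu+W)^2>Q^2/2$. Therefore
\[
GM>\sqrt{\frac{Q^2}{2(1+|\bar a|^2)}}\qquad\text{for all }\mu>0 .
\]
For one dilaton and $\lambda_1=\lambda_2$, the Bogomol'nyi bound of Gibbons et al.~\cite{GKLTT}, which needs no symmetry, is this inequality with $|a_1|$ in place of $|\bar a|$. For our solutions the coupling in it may thus be multiplied by $|Q_1^2-Q_2^2|/Q^2$.}

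\subsection{The mean coupling bound for a phantom dilaton}

Let there be one scalar field, with $\varepsilon=-1$, and any number of forms. The $a_s$ are now numbers in $(-1,1)$, and $a_s\cdot a_l=-a_sa_l$. Put
\[
a=\max_sa_s,\qquad b=-\min_sa_s,\qquad k=\max\big(a,b,\tfrac12\big).
\]
By (\ref{quad}), $GM\ge\sqrt{\mu^2+Q^2/2}$, with equality exactly when $Q_\varphi=0$.

\medskip
\noindent{\bf Proposition 3.} {\em For any $\mu>0$ the following statements are equivalent:

(i) $2ab\le k(1-k)$;

(ii) every black hole satisfies $GM\ge\mu+W(-\bar a^2)$;

(iii) every black hole with $GM=\sqrt{\mu^2+Q^2/2}$ is the RN solution;

(iv) every black hole with $\bar a=0$ is the RN solution.

\noindent If they hold and $a,b>0$, then every black hole also satisfies
\begin{equation}\label{up}
(1-k)\,|Q_\varphi|\,\big(\sqrt2\,GM+|Q_\varphi|\big)\le|\bar a|\,Q^2 .
\end{equation}}

In the model of \cite{ABI} we have $ab=2\lambda_1\lambda_2$ and $\bar a\cdot\bar a=2\varepsilon\bar\lambda^2$. Condition (i) is automatic for $\lambda_1\lambda_2<0$ and is (\ref{region}) otherwise. Hence Propositions 2 and 3 give the statements about (\ref{main}) made in the Introduction.

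Put $X=\mu+x$. Equations (\ref{xys}) and (\ref{int}) become
\begin{equation}\label{ph}
\dot X=V=X^2-y^2-\mu^2,\qquad \dot y=\sigma V,\qquad \dot\sigma=-2Dy,
\end{equation}
where $D=\sum_s(a_s-\sigma)^2V_s/V\in[0,1]$. Both directions of the proof rest on one identity.

\medskip
\noindent{\bf Lemma 2.} {\em Let $a,b>0$, $\alpha=1-k$ and $J=\sigma V-\alpha y(X+y)$. Then
\begin{equation}\label{J}
\dot J=\Lambda J+y(X+y)\Big[\delta\Big(X-\frac ya\Big)+\delta_1\frac ya\Big]+(2ab+\alpha)\mu^2y+2\Gamma y ,
\end{equation}
where
\begin{gather*}
\delta=k(1-k)-2ab,\qquad \delta_1=(k-a)\big(\alpha(1+2a)-2ab\big),\\
\Lambda=(2-\alpha)X-2(a-b+\alpha)y,\qquad \Gamma=\sum_s(a-a_s)(a_s+b)V_s\ge0 .
\end{gather*}}

\noindent{\bf Proof.} Let $p=\sigma V$. By (\ref{aut}), $\dot p=2Xp-2y\sum_sa_s^2V_s$. Also $\sum_sa_s^2V_s=(a-b)p+abV-\Gamma$, as in the variance bound of Bhatia and Davis \cite{BD}. Hence
\[
\dot J=\Lambda p-(2ab+\alpha)yV+2\Gamma y .
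\]
Substituting $p=J+\alpha y(X+y)$ and $V=X^2-y^2-\mu^2$ gives (\ref{J}) with the square bracket equal to $\alpha\Lambda-(2ab+\alpha)(X-y)$. This linear form in $(X,y)$ takes the value $\delta$ at $(1,0)$ and the value $\delta_1$ at $(1,a)$. $\square$

\medskip
\noindent{\bf Proof of Proposition 3.} Write $\sigma_h=\sigma(-\infty)$.

\emph{Step 1: (i) implies the other statements.} Suppose first that $\sigma_h=0$. By (\ref{ph}),
\[
\sup_{(-\infty,u]}|\sigma|\le2\sup_{(-\infty,u]}|\sigma|\int_{-\infty}^ux\,du' .
\]
So $\sigma=y=0$ near the horizon. They vanish everywhere, since they obey a linear homogeneous system. This is the RN solution, for which all claims hold.

Otherwise we may assume $\sigma_h>0$, because reversing the sign of the scalar field only interchanges $a$ and $b$. We claim that $\sigma>0$ and $y>0$ for all $u$. If $ab\le0$, then all $a_s\ge0$ and the claim is clear.

Let $a,b>0$. By (i), $\delta\ge0$. Also $\delta_1\ge0$, since $k\ge a$ and $2ab\le\alpha$. At the horizon $y/V\to\sigma_h/(2\mu)$ and $J/V\to\sigma_h(1-\alpha/2)$, so $y$ and $J$ are initially positive. While both are positive, $\dot y=J+\alpha y(X+y)>0$. Moreover $y\le aX$, so (\ref{J}) gives $\dot J\ge\Lambda J$. Thus neither function can reach zero. This proves the claim, and $J(0)>0$ gives (\ref{up}).

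The claim shows that $Q_\varphi\ne0$ and $\bar a\ne0$, which proves (iii) and (iv). It also shows that $\sigma$ is non-increasing. Since $\xi_0$ is the average of $\sigma$ over $(-\infty,0]$ with weight $V$, we get $\xi_0\ge\bar a>0$. Now (ii) follows from (\ref{par}).

\emph{Step 2: reduction to two forms.} From now on suppose that (i) fails. Then $\delta<0$, and we may assume $a\ge b>0$. Consider trajectories on which only two forms, with couplings $a$ and $-b$, have $\nu_s\ne0$. On them $\Gamma=0$ and $D=(a-\sigma)(\sigma+b)$, and $\sigma_h$ is arbitrary in $(-b,a)$. We shall find one with $\sigma_h>0$ on which $y$ has a zero.

Put $v=y/X$ and $\rho=\mu^2/X^2$, and let a prime denote the derivative with respect to $\tau=\ln X$. Then
\begin{equation}\label{pl}
v'=\sigma-v,\qquad \sigma'=-\frac{2(a-\sigma)(\sigma+b)\,v}{1-v^2-\rho},\qquad \rho'=-2\rho .
\end{equation}
Consider a solution with $0<v\le a$ and $-b<\sigma<a$ for all large $\tau$; we allow $\rho\equiv0$. Then $\sigma$ decreases to a limit $\sigma_\infty$, and $v\to\sigma_\infty$, so $\sigma_\infty\in[0,a)$. The derivative $\sigma'$ has a limit, which must vanish. Hence $\sigma_\infty=0$. The ratio $r=\sigma/v$ is therefore positive, and
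\begin{equation}\label{r}
r'=r(1-r)-2ab+o(1),\qquad\tau\to\infty .
\end{equation}
If $k=\frac12$, then $r'\le\delta+o(1)$, which contradicts $r>0$. In this case $y$ has a zero on every trajectory with $\sigma_h>0$.

\emph{Step 3: the case $k=a>\frac12$.} Here $\delta=a(1-a-2b)<0$ and $\delta_1=0$. Suppose that $y$ stays positive for every $\sigma_h\in(a/2,a)$. By Step 2, $\sigma$ decreases from $\sigma_h$ to $0$. Translate $\tau$ so that $\sigma=a/2$ at $\tau=0$. From $y\le ax$ and $V\ge2\mu x$ we get
\[
\frac{d}{dx}\ln(a-\sigma)=\frac{2(\sigma+b)y}{V}\le\frac2\mu .
\]
So, as $\sigma_h\to a$, the value of $x$ at $\tau=0$ tends to infinity and that of $\rho$ tends to zero. A subsequence of these solutions converges locally uniformly to a solution of (\ref{pl}) with $\rho\equiv0$. The limit is defined for all real $\tau$, has $0\le v,\sigma\le a$, and has $\sigma=a/2$ at $\tau=0$.

On the limit solution $\sigma$ is non-increasing, and $\sigma<a$ because the line $\sigma=a$ is invariant. Boundedness of $v$ gives $v(\tau)=\int_{-\infty}^\tau e^{\tau'-\tau}\sigma(\tau')\,d\tau'$, so $0<v<a$. As $\tau\to-\infty$, $v$ and $\sigma$ have a common limit in $[a/2,a]$. It must be a rest point, so it equals $a$.

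The point $(v,\sigma)=(a,a)$ is a saddle with eigenvalues $-1$ and $\kappa=2a(a+b)/(1-a^2)$. On its unstable manifold
\[
\frac{a-\sigma}{a-v}\to1+\kappa>\frac1{1-a}\qquad(\tau\to-\infty),
\]
where the inequality is equivalent to $a+2b>1$. Now (\ref{pl}) with $\rho\equiv0$ is the system (\ref{ph}) with $\mu=0$, for which
\[
J=X^2(1-v^2)\Big(\sigma-\frac{(1-a)v}{1-v}\Big)=X^2(1-v^2)\Big(\frac{a-v}{1-v}-(a-\sigma)\Big).
\]
Thus $J<0$ for large negative $\tau$. With $\mu=\Gamma=\delta_1=0$, identity (\ref{J}) gives $\dot J\le\Lambda J$, so $J$ stays negative. Therefore $r<(1-a)/(1-v)$, and this bound tends to $1-a<\frac12$ as $\tau\to\infty$. By (\ref{r}),
\[
r'\le a(1-a)-2ab+o(1)=\delta+o(1),
\]
which again contradicts $r>0$.

\emph{Step 4: the counterexamples.} In both cases there is a trajectory with $\sigma_h>0$ on which $y$ has a first zero. Up to that point $\sigma$ is strictly decreasing, and $\int\sigma V\,du=0$. So $\sigma$ crosses zero transversally while $y>0$, and later $y$ crosses zero transversally while $\sigma<0$. Both crossings persist when the other $\nu_s$ are made small and positive.

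By Remark 2, the first crossing is a black hole with $\bar a=0$ and $Q_\varphi\ne0$, which violates (iv). The second is a black hole with $Q_\varphi=0$ and $\bar a\ne0$. It is not RN, so it violates (iii). It also violates (ii), because $W(0)<W(-\bar a^2)$. $\square$

\medskip
\noindent{\bf Remark 4.} {\em Linearizing (\ref{pl}) at $v=\sigma=\rho=0$ gives $v''+v'+2ab\,v=0$. Thus $ab=1/8$ is the Breitenlohner--Freedman threshold \cite{BF} of the $AdS_2$ throat. The line $a+2b=1$ is tangent to this hyperbola at $(\frac12,\frac14)$ and is invisible in the linearized equation. For example, $(a,b)=(0.8,\,0.15)$ violates (i) although $ab<1/8$. Hadeler and Rothe \cite{HR} found the same passage from a linear to a nonlinear threshold for travelling fronts, and our use of an explicit curve as a barrier follows that theory.}

\section{The uniqueness conjecture}

In our notation the conjecture of \cite{ABI} makes three claims for fixed $\mu>0$:

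(A) the charges determine the black hole uniquely;

(B) the map $(Q_s^2)\mapsto(P_s)$ is a diffeomorphism of $\R_+^N$;

(C) when all charges but one tend to zero, the $P_s$ tend to their values for the one-charge solution.

\noindent It was stated there for $N=2$ and one scalar of either sign. For positive definite $C$, claim (A) was proposed earlier in \cite{IM1}.

Choose an orthonormal basis for $(h_{ij})$ and write $a_s=(d_s,c_s)$, where $d_s$ is the ordinary part and $c_s$ the phantom part. Then $a_s\cdot a_l=d_s^Td_l-c_s^Tc_l$.

\medskip
\noindent{\bf Proposition 4.} {\em If $|c_s|^2\le1/8$ for all $s$, then (A), (B) and (C) hold, for any number of fields and any $d_s$.}

\medskip
\noindent{\bf Proposition 5.} {\em In the model with two forms and one phantom scalar, (A) is false in each of the following cases:

(i) $2ab>k(1-k)$;

(ii) $(a_1,a_2)$ is sufficiently close to any given boundary point of the square $(-1,1)^2$ other than a corner.}
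\medskip

The hypothesis of Proposition 4 says that the phantom part of each $\lambda_s$ has length at most $1/4$. Proposition 5(i) with $a=b$ shows that this constant cannot be increased. Case (ii) includes couplings with $\lambda_1\lambda_2<0$, and also couplings with $\lambda_1\lambda_2>0$ which satisfy (\ref{region}).

We use the standard comparison argument for matrix Riccati equations (see e.g.\ \cite{EH}) in the following form.

\medskip
\noindent{\bf Lemma 3.} {\em Let $Y(u)$ be a symmetric matrix with $Y(-\infty)=0$. Let $A(u)$ be continuous and integrable at $-\infty$. If $\dot Y+AY+YA^T$ is positive semidefinite (definite) for all $u$, then so is $Y$.}
\medskip

To see this, solve $\dot\Phi=\Phi A$ with $\Phi(-\infty)=I$. The derivative of $\Phi Y\Phi^T$ is $\Phi(\dot Y+AY+YA^T)\Phi^T$, and it suffices to integrate.

\medskip
\noindent{\bf Proof of Proposition 4.} \emph{Step 1: the Riccati equation.} Fix a solution of (\ref{fix}) with $q_s\ge0$, not all zero, and put $\mathsf V={\rm diag}(V_s)$. The linearization of (\ref{aut}) in the variables $\ln V_s$, $m_s$ is
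\begin{equation}\label{lin}
\dot\theta=2C\psi,\qquad\dot\psi=\mathsf V\theta .
\end{equation}
Since $\mathsf V=O(e^{2\mu u})$, each value of $\theta(-\infty)$ determines a unique solution with $\psi(-\infty)=0$. Let $(\Theta,\Psi)$ be the matrix solution with $\Theta(-\infty)=I$. The matrix $\Theta^T\Psi-\Psi^T\Theta$ is constant, hence zero. On the maximal interval starting at $-\infty$ on which $\Theta$ is invertible, $S=\Psi\Theta^{-1}$ is therefore symmetric, and
\begin{equation}\label{ric}
\dot S=\mathsf V-2SCS,\qquad S=O(e^{2\mu u})\ \text{ as }u\to-\infty.
\end{equation}
Lemma 3 with $A=SC$ gives $S\ge0$, and $S>0$ if all $q_s>0$.

\emph{Step 2: an upper barrier.} Let $L$ be the matrix with rows $(1,c_s^T)$, and let $\eta={\rm diag}(1,-I)$. Then $C\ge L\eta L^T$. So $Z=2L^TSL$ obeys
\begin{equation}\label{Z}
\dot Z\le2L^T\mathsf VL-Z\eta Z .
\end{equation}
In this proof put $v=\sum_sm_sc_s/x$, $\bar c=\sum_sV_sc_s/V$ and $\Delta=1-|v|^2\in[\frac78,1]$. Then $\dot v=V(\bar c-v)/x$, and $V\ge x^2\Delta$ by (\ref{int}). Define
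\[
\bar Z=x\begin{pmatrix}2&2v^T\\ 2v&\frac12(\Delta I+vv^T)\end{pmatrix}.
\]
The first row and column of $d\bar Z/du-2L^T\mathsf VL$ vanish. To estimate the remaining block, fix a unit vector $e$ and let $\perp$ denote the projection orthogonal to $e$. The quadratic form of the lower block of $\bar Z$ takes the value $\frac x2(1-|v_\perp|^2)$ on $e$. We have
\begin{gather*}
\frac d{du}\Big[\frac x2(1-|v_\perp|^2)\Big]=V\Big(\frac12+\frac12|v_\perp|^2-v_\perp^T\bar c_\perp\Big),\\
2\sum_sV_s(c_s^Te)^2\le\frac V4-2\sum_sV_s|c_{s\perp}|^2\le V\Big(\frac14-2|\bar c_\perp|^2\Big).
\end{gather*}
The difference of the left-hand sides is at least $V/4\ge x^2\Delta/4$. Direct multiplication gives
\[
\bar Z\eta\bar Z=x^2\begin{pmatrix}4\Delta&3v^T\\ 3v&\frac14(15-\Delta)vv^T-\frac14\Delta^2I\end{pmatrix}.
\]
Adding the two contributions and using $\frac78\le\Delta\le1$, we find
\begin{equation}\label{Zbar}
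\frac{d\bar Z}{du}-2L^T\mathsf VL+\bar Z\eta\bar Z\ \ge\ x^2\begin{pmatrix}\frac72&3v^T\\ 3v&\frac72vv^T\end{pmatrix}\ \ge\ 0 .
\end{equation}
By (\ref{Z}) and (\ref{Zbar}), Lemma 3 applies to $Y=\bar Z-Z$ with $A=\frac12(\bar Z+Z)\eta$. Hence $0\le Z\le\bar Z$.

Since $C\ge-LL^T$ and $S^2\le(\tr S)S$, eq.~(\ref{ric}) gives
\[
\tr\dot S\le V+(\tr S)\tr Z\le V+(\tr S)\tr\bar Z .
\]
So $S$ stays bounded. The equation $\dot\Theta=2CS\Theta$ then shows that $\Theta$ is invertible on all of $(-\infty,0]$.

\emph{Step 3: conclusion.} Let $\delta n$ solve the linearization of (\ref{fix}) at fixed $q$. Then $\theta=-2C\delta n$ and $\psi=-\delta\dot n$ solve (\ref{lin}), with $\theta(-\infty)$ finite, $\psi(-\infty)=0$ and $\theta(0)=0$. As $\Theta(0)$ is invertible, $\theta=\psi=0$, and so $\delta n=0$. The linearized operator is the identity plus a compact operator, so it is invertible. This is trivially true at $q=0$ as well.

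By Lemma 1(i), the solutions over a compact set of $q$ form a compact set. By the implicit function theorem, their number is finite and locally constant on the closed orthant $q_s\ge0$. It equals one at $q=0$. This proves (A) and shows that $w$ is a smooth function of $q$ on the closed orthant, which gives (C).

For $q\in\R_+^N$, a variation of the charges corresponds to $\theta=\delta\ln q-2C\delta n$. Hence $\delta w=S(0)\,\delta\ln q$. The map $\ln q\mapsto w$ thus has a positive definite Jacobian on the convex set $\R^N$, so it is an injective local diffeomorphism. Its image is $\R_+^N$ by Lemma 1(iii). Since $P_s=C_{ss}w_s$, this proves (B). $\square$

\medskip
\noindent{\bf Proof of Proposition 5.} In case (i), Proposition 3 gives a black hole with $\bar a=0$ which is not RN. The RN solution (\ref{one}) has the same $\mu$ and $Q_s$.

In case (ii) we may take the boundary point to be $(1,c)$ with $|c|<1$, by symmetry. Put $\gamma=C_{12}=1-a_1a_2>0$, and let $\bar s=3-s$. For a continuous function $f\ge0$ on $[0,1]$, let $\mathcal N_sf$ be the solution of
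\[
n=q_s\,\mathcal K\exp(-2C_{ss}n-2\gamma f).
\]
It exists by Schauder's theorem on the set $0\le n\le q_s$. It is unique and non-increasing in $f$. Indeed, if $f_1\ge f_2$, the difference $n^{(1)}-n^{(2)}$ of the corresponding solutions is strictly convex in $u$ wherever it is positive. It vanishes at $u=0$ and has zero slope at $u=-\infty$, so it is nowhere positive. Uniqueness and the compactness of $\mathcal K$ show that $\mathcal N_s$ is continuous and compact.

For $f=1$ the solution is explicit:
\[
\mathcal N_s1=\frac{\ln(1+p_sz)}{C_{ss}},\qquad p_s(1+p_s)=C_{ss}q_se^{-2\gamma},\quad p_s>0 .
\]
If $0\le f\le1$, then $\mathcal N_sf\ge\mathcal N_s1$, and therefore
\[
0\le\mathcal N_{\bar s}\mathcal N_sf\le I_s:=q_{\bar s}\int_0^1(1+p_sz)^{-2\gamma/C_{ss}}\ln\frac1{1-z}\,dz .
\]
If $I_s<1$, Schauder's theorem gives a fixed point of $\mathcal N_{\bar s}\mathcal N_s$. This is a black hole with $n_{\bar s}\le1$ and $n_s\ge\mathcal N_s1$. Hence there are two different black holes with the same charges whenever
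\begin{equation}\label{three}
I_1<1,\qquad I_2<1,\qquad(\mathcal N_11)|_{z=1}>1 .
\end{equation}

Let $(a_1,a_2)\to(1,c)$ at fixed $q$. Then $C_{11}\to0$, $\gamma\to1-c$ and $2\gamma/C_{22}\to2/(1+c)>1$, while $\mathcal N_11\to q_1e^{-2(1-c)}z$ uniformly. Choose $\beta\in(1,2)$ with $\beta\le2/(1+c)$. The function $z^{-\beta}\ln\frac1{1-z}$ is integrable on $(0,1)$. So the limiting values of $I_1$ and $I_2$ satisfy, for large $q_1$ and $q_2$,
\[
I_1=O(q_2q_1^{-2}),\qquad I_2=O(q_1q_2^{-\beta/2}).
\]
Take $q_2=q_1^\omega$ with $2/\beta<\omega<2$, and fix $q_1$ large. The three strict inequalities (\ref{three}) then hold in the limit, and hence for all $(a_1,a_2)$ near $(1,c)$. $\square$

\section{Conclusions}

Under condition (\ref{pos}), the masses and scalar charges that occur at given $\mu$ and $Q^2$ are parametrized by the relative interior of the convex hull of the coupling vectors. In particular, the bounds of \cite{ABI} are true and optimal in these variables, although the conjecture used to derive them is false in general.

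When the individual charges are known, the lower bound on the mass improves to the one with the mean coupling $\bar a$. It holds for any number of ordinary dilatons. For one phantom dilaton it holds exactly when $2ab\le k(1-k)$. This is also the exact condition for the RN solution to be the only black hole saturating $GM\ge\sqrt{\mu^2+Q^2/2}$.

Two questions are not settled here. For two forms and a phantom scalar, Propositions 4 and 5 give a sufficient condition and necessary conditions for uniqueness. They match for $\lambda_1=\lambda_2$, but we have not located the boundary of uniqueness for general $\lambda_1\ne\lambda_2$. We have also not determined when the mean coupling bound holds for several scalars of which at least one is phantom.

\end{document}
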